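\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\D}{\mathcal{D}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\hW}{\widehat{\mathbb{W}}}
\newcommand{\bW}{\overline{\mathbb{W}}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Iord}{I^{\mathrm{ord}}}
\newcommand{\Isym}{I^{\mathrm{sym}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Motivic dissection polylogarithms with arbitrary decorations}
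\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dupont computed the coproduct of motivic dissection polylogarithms with generic decorations, and asked whether a regularization extends his formula to all decorations. We construct such a regularization. It agrees with the framed motive of every convergent dissection polylogarithm and with Goncharov's regularized iterated integrals. We also show that, up to a normalization in degree one, exactly one regularization preserves Dupont's linear relations, and we give a closed formula for it. The two regularizations are necessarily different, the obstruction being $\zeta(3)$. Both lift to mixed Tate motives over number fields.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dissection polylogarithms and the genericity hypothesis}

A dissection diagram of degree $n$ is a non-crossing spanning tree on the vertices of a rooted $(n+1)$-gon. It is decorated by placing a complex number on each chord and each side. Dupont \cite{dupont} showed that the free commutative algebra $\D(\C)$ on decorated diagrams of positive degree is a graded Hopf algebra, with coproduct
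\begin{equation}\label{eqcoproduct}
\Delta(D)=\sum_{C}(-1)^{k_C(D)}\,q_C(D)\otimes r_C(D).
\end{equation}
Here $C$ runs over the sets of chords of $D$; the notation is recalled in \S\ref{pardual}.

The chords of $D$ define hyperplanes $L_1,\ldots,L_n$ of $\C^n$, and the sides define hyperplanes $M_0,\ldots,M_n$. The dissection polylogarithm of $D$ is the integral of the logarithmic form with poles along the $L_i$ over a simplex bounded by the $M_j$. The diagram is \emph{generic} if the signed sum of the decorations along every simple cycle is non-zero. In that case the hyperplanes cross normally, and they define an element $I^\H(D)$ of the Hopf algebra $\H$ of framed mixed Hodge--Tate structures. The main theorem of \cite{dupont} says that $I^\H$ is a morphism of Hopf algebras on the subalgebra generated by the generic diagrams.

Genericity is much stronger than convergence. For instance, it excludes the integrals that define multiple zeta values. On the other hand, divergent diagrams appear in the coproduct of convergent ones. In \cite[\S 5.6]{dupont}, Dupont raised the problem of regularizing all dissection polylogarithms so as to obtain a morphism of Hopf algebras $\D(\C)\to\H$. The model is the case of corollas, the diagrams all of whose chords end at the root. These give iterated integrals, for which the problem was solved by Goncharov \cite{galois}.

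\subsection{Main results of this article}

We call $D$ \emph{convergent} if the $M_j$ have no common point and no $L_i$ is equal to an $M_j$. Blowing up the faces of the simplex then gives a framed structure $I^\H(D)\in\H_n$, which is Dupont's when $D$ is generic (\S\ref{parframed}).

\begin{defi}
A \emph{regularization} is a morphism of graded Hopf algebras $J:\D(\C)\to\H$ such that $J(D)=I^\H(D)$ for every convergent diagram $D$.
\end{defi}

Our first result solves Dupont's problem.

\begin{thm}[see Theorem \ref{thmmain}]\label{introone}
There is a regularization $\Iord$ whose values on corollas are Goncharov's regularized iterated integrals. In particular, for every decorated dissection diagram $D$,
$$\Delta(\Iord(D))=\sum_C(-1)^{k_C(D)}\,\Iord(q_C(D))\otimes\Iord(r_C(D)).$$
\end{thm}

Generic dissection polylogarithms satisfy four families of linear relations (R1)--(R4), coming from translations, rotations, Stokes' theorem and the Orlik--Solomon relations \cite[\S 4.4]{dupont}. These make sense for all decorations, and our second result determines the regularizations that preserve them.

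Let $T(D)$ be the tree dual to $D$. It is naturally oriented, and each of its vertices $j\in\{0,\ldots,n\}$ has a weight $x_j$, the total decoration around the corresponding face. In terms of Goncharov's elements $\I\in\H$, put
\begin{equation}\label{eqW}
\W(x_0,\ldots,x_n)=\I(0;x_0,x_0+x_1,\ldots,x_0+\cdots+x_{n-1};x_0+\cdots+x_n),
\end{equation}
and define $g_k\in\H_k$ by
\begin{equation}\label{eqg}
\sum_{k\geq0}g_kt^k=\exp\Big(\sum_{r\geq3\text{ odd}}\zeta^\H(r)\frac{t^r}{r}\Big).
\end{equation}
Let $D_0$ be the diagram of degree $1$ attached to $\int_0^1dt/t$.

\begin{thm}[see Theorems \ref{thmmain} and \ref{thmunique}]\label{introtwo}
There is exactly one regularization $\Isym$ that satisfies \emph{(R1)--(R4)} for all decorations and vanishes on $D_0$. It is given by
\begin{equation}\label{eqclosed}
\Isym(D)=\sum_{\sigma}\ \sum_{(x_{\sigma_0},\ldots,x_{\sigma_n})=(\{0\}^i,\,w,\,\{0\}^j)}(-1)^j\,g_i\,g_j\,\W(w),
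\end{equation}
where $\sigma$ runs over the linear extensions of $T(D)$, $w$ is a non-empty word, and $\{0\}^i$ is a string of $i\geq0$ zeros. No regularization both satisfies \emph{(R1)--(R4)} and agrees with Goncharov's on all corollas.
\end{thm}

Both $\Iord$ and $\Isym$ lift to mixed Tate motives over any number field (Theorem \ref{thmmotivic}). We make no uniqueness claim for $\Iord$.

The two regularizations are limits of generic dissection polylogarithms. One adds $\eps^{j+1}$ to the decoration of the side $j$ to obtain $\Iord$, and $\eps$ to every side to obtain $\Isym$. Neither perturbation is preserved by the operations in (\ref{eqcoproduct}), so we have to control how the limit depends on the perturbation. The dual tree reduces this to a question about iterated integrals. Our argument does not use Dupont's theorem, and so gives a new proof of it.

\subsection{Organization of the article}

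Section \ref{sectrees} translates the combinatorics of dissection diagrams into that of weighted trees. Section \ref{secconv} treats the convergent diagrams. In \S\ref{secsp} we compute limits of iterated integrals, and in \S\ref{secmain} we prove the main results. Three technical proofs are postponed to Appendices \ref{appA}, \ref{appB} and \ref{appC}.

\subsection{Conventions and notation}\label{parconv}

\begin{enumerate}
\item \emph{(Framed objects)} Coefficients are in $\Q$. An element of $\H_n$ is the class of a triple $(H,v,\varphi)$, where $H$ is a mixed Hodge--Tate structure, $v\in\gr^W_{2n}H$ and $\varphi\in(\gr_0^WH)^\vee$. Triples related by a morphism that respects the framings are identified. The tensor factors of $\Delta$ are ordered as in \cite{dupont}. We write $\log x$ for the class of $x$ in $\H_1=\C^\times\otimes\Q$, and $\log0=0$. Recall that $H_\C$ is graded by the subspaces $F^k\cap W_{2k}$. A morphism is a rational linear map that respects this grading.

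\item \emph{(Iterated integrals)} For $\Sigma\subset\C$ finite, $\Pi(\Sigma;a,b)$ is the ind-Hodge--Tate structure of functions on the unipotent torsor of paths from $a$ to $b$ in $\C\setminus\Sigma$. An end point lying in $\Sigma$ stands for the tangential base point $\partial/\partial t$. The words of length $k$ in the forms $\omega_c=\frac{1}{2\pi i}\frac{dt}{t-c}$, $c\in\Sigma$, are a basis of $F^k\cap W_{2k}$. A combination of words is determined by its regularized integrals along all paths, and it is rational if and only if they are all rational. Framing by $\omega_{a_1}\cdots\omega_{a_n}$ and by the empty word defines $\I(a;a_1,\ldots,a_n;b)\in\H_n$. These elements are invariant under translation, satisfy the shuffle and path composition formulas, and vanish if $a=b$ and $n>0$. See \cite{multiple,galois}. The element $\zeta^\H(r)=-\I(0;1,\{0\}^{r-1};1)$ is zero for even $r$ and non-zero for odd $r\geq3$.

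\item \emph{(Words)} We write $x_S=\sum_{j\in S}x_j$, and $\|w\|$ for the sum of the letters of a word $w$. For $\H$-valued functions on words we put
$$(\Phi\Psi)(w)=\sum_{w=pq}\Phi(p)\Psi(q),\qquad
(\Phi\diamond\Psi)(w)=\sum_{w=w_1\cdots w_k}\Phi(w_1)\cdots\Phi(w_k)\otimes\Psi(\|w_1\|,\ldots,\|w_k\|),$$
where $k\geq0$ and the $w_i$ are non-empty. The unit $\one$ of the first product is the indicator function of the empty word. We have $\Phi\diamond(\Psi\Psi')=(\Phi\diamond\Psi)(\Phi\diamond\Psi')$. A function is \emph{alternal} if its sum over the shuffles of any two non-empty words is zero.

\item \emph{(Goncharov's formula)} We extend (\ref{eqW}) by $\W(\varnothing)=0$. Thus $\W(x)=1$, $\W(x,y)=\log y-\log x$, and $\W$ vanishes on words of sum $0$ with at least two letters. Goncharov's coproduct formula \cite[Theorem 1.2]{galois}, which holds for all arguments in both the Hodge and the motivic setting, reads
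\begin{equation}\label{eqgoncharov}
\Delta\W=\W\diamond\W.
\end{equation}
\end{enumerate}

\subsection{Connections with other articles}

To our knowledge, the coproduct formula was previously known for generic diagrams \cite{dupont} and for corollas \cite{galois}. The later article \cite{biarr} computes the weight-graded pieces of the motives of a class of degenerate bi-arrangements, and Mammez \cite{mammez} studies the undecorated Hopf algebra. Framed structures for admissible pairs of simplices go back to \cite{bgsv}.

Regularization by specialization is a method of Goncharov \cite{periods}, who also compares the different framed objects attached to a convergent iterated integral. Proposition \ref{propwords} is such a comparison, and we reprove it in the form that we need. A Gamma factor like (\ref{eqg}) relates the shuffle and stuffle regularizations in \cite{periods,ikz}. Proposition \ref{propconstants}(1) is a Hodge-theoretic counterpart of the formula for the Dickman constants, conjectured by Broadhurst and proved by Soundararajan \cite{sound}.

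The operations on functions of words, alternality, and the passage from words to trees belong to \'Ecalle's mould calculus \cite{ecalle}. For non-zero letters, numerical forms of the alternality of $\W$ appear in his work and in \cite{btl}. The coproduct in Proposition \ref{proptree} is an unrooted form of the one in \cite{cefm}. Rational functions attached to non-crossing trees appear in \cite{chapoton}, and the proof of Lemma \ref{lemf}(1) is the cone argument of \cite{bflr}.

\section{Dissection diagrams and weighted trees}\label{sectrees}

\subsection{The dual tree}\label{pardual}

We first recall the definitions of \cite[\S2]{dupont}. The polygon is drawn as a circle with vertices $0,\ldots,n$, the root being $0$. The side $j$ goes from $j$ to $j+1$ (modulo $n+1$) and has decoration $b_j$. The chords are oriented towards the root, and the chord leaving the vertex $i$ has decoration $a_i$. A diagram of degree $0$ is identified with $1$.

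Reversing an edge changes the sign of its decoration. Contracting an edge $v\to v'$ with decoration $\lambda$ adds $\lambda$ to the edges entering $v$ and subtracts $\lambda$ from those leaving $v$. Both operations preserve the total decoration of a cycle, that is, the signed sum of its decorations.

A set $C$ of chords cuts the disc into regions. We identify each region with the set $\alpha$ of sides on its boundary. Contracting the chords in $C$ turns $\alpha$ into a diagram $q_C^\alpha(D)$ whose first side is $\min\alpha$, and $q_C(D)=\prod_\alpha q_C^\alpha(D)$. To obtain $r_C(D)$, delete the chords outside $C$, contract all the sides other than the $\min\alpha$, and reverse the chords that no longer point towards the root. The number of reversed chords is $k_C(D)$.

The $n$ chords of $D$ cut the disc into $n+1$ faces. As the chords contain no cycle, each face has exactly one side on its boundary. We label the faces accordingly by $V=\{0,\ldots,n\}$.

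\begin{defi}
The \emph{dual tree} $T(D)$ has vertex set $V$ and one edge across each chord. The \emph{weight} $x_j$ is the total decoration of the boundary of the face $j$, traversed in the direction of its side. If the edge $e$ crosses the chord $i\to j$, we orient $e$ away from the cyclic interval $S_e=\{j,j+1,\ldots,i-1\}$.
\end{defi}

For any oriented tree $T$, we let $S_e$ be the vertex set of the component of $T\setminus e$ that contains the tail of $e$. For $T(D)$, adding up the boundaries of faces gives
\begin{equation}\label{eqweights}
x_{S_e}=a_i+b_{S_e},\qquad x_V=b_V.
\end{equation}
Adding a number to $b_j$ adds it to $x_j$ and leaves the other weights unchanged.

\begin{ex}\label{exdual}
The corolla attached to $\I(a_0;a_1,\ldots,a_n;a_{n+1})$ has $b_0=-a_0$, $b_n=a_{n+1}$, and the other $b_j$ equal to $0$. Its dual tree is the path $0\to1\to\cdots\to n$, with $x_j=a_{j+1}-a_j$.
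\end{ex}

For a set $C$ of edges of a weighted oriented tree $T$, let $T_\alpha$ be the components of $T\setminus C$, indexed by their vertex sets $\alpha$. Let $T_C$ be obtained from $T$ by collapsing each $T_\alpha$ to a vertex of weight $x_\alpha$.

\begin{lem}\label{lemdual}
Let $T=T(D)$. The dual tree of $q_C^\alpha(D)$ is $T_\alpha$, with its vertices in the order induced from $V$. The dual tree of $r_C(D)$ is $T_C$ with $k_C(D)$ edges reversed, and its vertices $\alpha$ are ordered according to $\min\alpha$.
\end{lem}

\begin{proof}
Contracting a chord deletes the dual edge, and deleting a chord contracts the dual edge. This gives the underlying trees. The weights are as stated because total decorations are preserved, and the orders come from the definitions. The orientation of a dual edge is determined by those of the chord and of the disc. It remains to see that the chords of $q_C^\alpha(D)$ need no reversal. After contracting $C$, the polygons form a cactus in which the remaining chords still point towards the root. Following the sides from the root, we first reach the polygon $\alpha$ at the origin of the side $\min\alpha$. Every path from this polygon to the root passes through that vertex, so the chords of the polygon point towards it.
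\end{proof}

\subsection{Linear extensions}

Let $T$ be an oriented forest on a set $V$. Its set $\Lin(T)$ of \emph{linear extensions} consists of the orderings $\sigma=(\sigma_0,\ldots,\sigma_n)$ of $V$ in which the tail of every edge precedes its head. We identify an ordering with an oriented path, and write $x_\sigma=(x_{\sigma_0},\ldots,x_{\sigma_n})$. If $T$ is a tree, we define a rational function on $\{u\in\C^V: u_V=0\}$ by
$$f_T(u)=\prod_e\frac{1}{u_{S_e}}.$$
Reversing an edge changes its sign.

\begin{lem}\label{lemf}
\begin{enumerate}
\item We have $f_T=\sum_{\sigma\in\Lin(T)}f_\sigma$.
\item The sum of the $f_\sigma$ over the shuffles of two non-empty complementary sequences is zero.
\item The $f_\sigma$ with a given last vertex are linearly independent.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The differences $d_e=p_{\mathrm{head}(e)}-p_{\mathrm{tail}(e)}$ are unimodular coordinates on $\R^V/\R(1,\ldots,1)$, and $\sum_vu_vp_v=-\sum_eu_{S_e}d_e$. When all the $u_{S_e}$ are positive, $f_T(u)$ is therefore the integral of $\exp(\sum_vu_vp_v)$ over the cone $\{d_e\geq0\}$. This cone is the union of the cones of the linear extensions, which have disjoint interiors.

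(2) Join the two paths by an edge. Its two orientations give trees with opposite functions $f$, and their linear extensions partition the shuffles.

(3) Let $r$ be the last vertex, and use the $u_v$ with $v\neq r$ as coordinates. The residue of $f_\sigma$ along $u_v=0$ is $f_{\sigma\setminus v}$ if $\sigma$ begins with $v$, and is zero otherwise. The claim follows by induction.
\end{proof}

Let $\Phi$ be a function on the words in a commutative semigroup. For an oriented forest with weights in that semigroup, we put
$$\Phi(T)=\sum_{\sigma\in\Lin(T)}\Phi(x_\sigma).$$
If $\Delta\Phi=\Phi\diamond\Phi$, then grouping the factorizations of the linear extensions according to their blocks gives
\begin{equation}\label{eqforest}
\Delta\Phi(T)=\sum_{(V_1,\ldots,V_k)}\ \prod_i\Phi(T|_{V_i})\otimes\Phi(x_{V_1},\ldots,x_{V_k}).
\end{equation}
The sum is over the ordered partitions of $V$ in which no edge goes from a block to an earlier block.

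\begin{prop}\label{proptree}
Let $\Phi$ be alternal and let $T$ be a tree. Then reversing an edge changes the sign of $\Phi(T)$. If moreover $\Delta\Phi=\Phi\diamond\Phi$, then
$$\Delta\Phi(T)=\sum_C\ \prod_\alpha\Phi(T_\alpha)\otimes\Phi(T_C).$$
\end{prop}

\begin{proof}
The linear extensions of a disconnected forest form a disjoint union of sets of shuffles, so $\Phi$ vanishes on such a forest. The sum of the values of $\Phi$ for the two orientations of $e$ is $\Phi(T\setminus e)=0$. In (\ref{eqforest}), only the partitions into subtrees contribute. Such a partition is given by a set $C$ of edges, and the allowed orders on its blocks are the linear extensions of $T_C$.
\end{proof}

\subsection{Relations among dissection diagrams}

The relations of \cite[\S4.4]{dupont} have the form $\sum_i\pm J(D_i)=0$, where the $D_i$ are as follows.
\begin{itemize}
\item[(R1)] Two diagrams that differ by adding a constant to the edges entering a non-root vertex and subtracting it from those leaving that vertex.
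\item[(R2)] Two diagrams that differ by moving the root one step along the polygon.
\item[(R3)] The two dissection diagrams obtained by contracting a side in a decorated non-crossing forest with $n$ chords in an $(n+2)$-gon.
\item[(R4)] The diagrams obtained from $n+1$ non-crossing chords in an $(n+1)$-gon, containing a unique cycle whose total decoration is $0$, by deleting one chord of that cycle.
\end{itemize}
We impose no other condition on the decorations. In each case the trees $T(D_i)$ have the same weighted vertices. The signs are those of the corresponding identity between integrands, which by (\ref{eqomega}) below reads $\sum_i\pm f_{T(D_i)}=0$.

\begin{prop}\label{proprelations}
A function $J$ on decorated diagrams satisfies \emph{(R1)--(R4)} if and only if there is an alternal function $\Phi$ on the words in $\C$ such that $J(D)=\Phi(T(D))$ for all $D$.
\end{prop}

\begin{proof}
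See Appendix \ref{appA}.
\end{proof}

\section{Convergent dissection polylogarithms}\label{secconv}

\subsection{The framed structure of a convergent diagram}\label{parframed}

Let $t_1,\ldots,t_n$ be coordinates on $\C^n$, and put $t_0=t_{n+1}=0$. In \cite[\S4]{dupont}, the chord $i\to j$ gives the equation $\ell_i=t_i-t_j-a_i$ of $L_i$, the side $j$ gives the equation $y_j=t_{j+1}-t_j+b_j$ of $M_j$, and the integrand is $(2\pi i)^{-n}dt_1\wedge\cdots\wedge dt_n/(\ell_1\cdots\ell_n)$.

The functions $y_j$ identify $\C^n$ with $A=\{y\in\C^V:y_V=x_V\}$. By (\ref{eqweights}) we have $\ell_i=y_{S_e}-x_{S_e}$. So the integrand is
\begin{equation}\label{eqomega}
\omega_T=(2\pi i)^{-n}f_T(y-x)\,dy_0\wedge\cdots\wedge dy_{n-1},\qquad T=T(D).
\end{equation}
Assume that $x_V\neq0$, which means that the $M_j$ have no common point, and let $M=\bigcup_jM_j$. Let $\varphi\in H_n(A,M)$ be the class of the simplex $\{y_j/x_V\geq0\}$, oriented so that $x_V^{-n}dy_0\wedge\cdots\wedge dy_{n-1}$ is positive. With this orientation, corollas give the usual iterated integrals, as in \cite[\S4.3]{dupont}. These definitions apply to any weighted oriented tree. Renumbering its vertices multiplies $\omega_T$ and $\varphi$ by the same sign.

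\begin{defi}
A weighted tree with at least one edge is \emph{convergent} if $x_V\neq0$ and no leaf has weight $0$. A diagram is convergent if its dual tree is, and a word is convergent if the corresponding path is.
\end{defi}

When $x_V\neq0$, the hyperplane $M_j$ is one of the $L_i$ exactly when $j$ is a leaf of weight $0$. So this is the definition of the introduction. Generic diagrams are convergent.

View $A$ as the complement of $\{y_V=0\}$ in $\mathbb{P}(\C^V)$. Let $P\to\mathbb{P}(\C^V)$ be the iterated blow-up of all the coordinate subspaces, in order of increasing dimension. Choose a finite set of hyperplanes that contains $\{y_V=0\}$ and the poles of $\omega_T$, but none of the $M_j$. Let $U\subset P$ be the complement of their strict transforms. The preimage $B\subset U$ of $M$ is a normal crossing divisor.

\begin{lem}\label{lemframed}
Let $T$ be convergent. Then $H=H^n(U,B)$ is a mixed Hodge--Tate structure, the map $H^n(A,M)\to\gr^W_0H$ is an isomorphism, and $\omega_T$ is regular on $U$.
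\end{lem}

\begin{proof}
The toric variety $P$ has one chart for each ordering $\sigma$, with coordinates $z_i$ such that $y_{\sigma_i}/y_{\sigma_0}=z_1\cdots z_i$. The strict transform of $\{\sum_ic_iy_{\sigma_i}=0\}$ has equation
$$c_k+c_{k+1}z_{k+1}+c_{k+2}z_{k+1}z_{k+2}+\cdots=0,$$
where $c_k$ is the first non-zero coefficient. Hence $U$ meets every torus orbit in a non-empty product of complements of hyperplane arrangements. This shows that $H$ is of Hodge--Tate type.

The space $\gr_0^WH$ is computed from the connected components of the strata of $(U,B)$. The closed strata of $P$ are irreducible and all meet $U$, so this space is unchanged if $U$ is replaced by the full preimage of $A$. Excision then gives the second claim.

For $\varnothing\neq K\subsetneq V$, let $M_K=\bigcap_{j\in K}M_j$. The order of $\omega_T$ along the corresponding component of $B$ is $|K|-1-m$, where $m$ is the number of poles that contain $M_K$. Root $T$ at a vertex outside $K$. Each pole has an equation $y_S=x_S$, where $S$ consists of a non-root vertex $j$ and its descendants. Evaluating at the vertices of the simplex, we see that this pole contains $M_K$ if and only if $S\subset K$ and $x_S=0$. Thus $m\leq|K|$. If equality held, this condition would hold for every $j\in K$, and $K$ would contain a leaf of weight $0$. So $m<|K|$.
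\end{proof}

The form $\omega_T$ is logarithmic and of top degree, so it defines a class in $F^nH_\C$. Its image in $\gr^W_{2n}H$ is rational, because this space injects into $H^n(U\setminus B)$, where $\omega_T$ is, up to sign, a product of classes $\frac{1}{2\pi i}d\log\ell$. We put
$$I^\H(T)=(H,[\omega_T],\varphi)\in\H_n,\qquad I^\H(D)=I^\H(T(D)).$$
Restriction shows that this element is independent of the chosen set of hyperplanes. If $D$ is generic, no $L_i$ passes through a vertex of the simplex, and we may take for $U$ the preimage of $A\setminus\bigcup_iL_i$. Pulling back then identifies $I^\H(D)$ with the element defined in \cite[\S5.2]{dupont}.

\subsection{Reduction to iterated integrals}

\begin{prop}\label{propwords}
If $T$ is an oriented path whose weights form a convergent word $w$, then $I^\H(T)=\W(w)$.
\end{prop}

\begin{proof}
See Appendix \ref{appB}.
\end{proof}

\begin{thm}\label{thmreduction}
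\begin{enumerate}
\item If $T$ is convergent and all its edges point towards one of its leaves, then the words $x_\sigma$ for $\sigma\in\Lin(T)$ are convergent, and $I^\H(T)=\W(T)$.
\item On words with non-zero letters, $\W$ is alternal and is invariant under multiplication of all the letters by an element of $\C^\times$.
\end{enumerate}
\end{thm}

\begin{proof}
Finitely many convergent trees on the same weighted vertices can be treated with the same $U$. So a rational linear relation among their functions $f_T$ gives the same relation among the $I^\H(T)$.

In (1), every linear extension begins at a source and ends at the sink, and these are leaves. We conclude by Lemma \ref{lemf}(1) and Proposition \ref{propwords}. In (2), both claims are trivial for words of sum zero and for words with one letter. The other words are convergent. Alternality then follows from Lemma \ref{lemf}(2), and invariance follows by rescaling $y$.
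\end{proof}

\section{Specialization of iterated integrals}\label{secsp}

\subsection{Limits of framed structures}

Let $\H^{\mathrm{var}}$ be the Hopf algebra of framed objects in the category of germs of admissible unipotent variations of mixed Hodge--Tate structures on a punctured disc with coordinate $\eps$ \cite{hz,periods}. The limit structure at the tangent vector $\partial/\partial\eps$ is an exact tensor functor. It gives a morphism of Hopf algebras $\mathrm{sp}:\H^{\mathrm{var}}\to\H$.

\begin{lem}\label{lemfibres}
An element of $\H^{\mathrm{var}}$ or of $\H^{\mathrm{var}}\otimes\H^{\mathrm{var}}$ whose fibres vanish for all small $\eps\neq0$ is zero.
\end{lem}

\begin{proof}
Suppose that the fibre of $(\mathcal{V},v,\varphi)$ vanishes at uncountably many $\eps>0$. At each such point there is a substructure $E$ such that $v\in\gr^WE$ and $\varphi$ vanishes on $\gr^W_0E$. There are only countably many flat rational subspaces, so one subspace $E$ serves at uncountably many points. To be a substructure means to be stable under the projectors onto the $F^k\cap W_{2k}$, and these vary holomorphically. Hence $E$ is a substructure on the whole universal cover. The monodromy acts trivially on $\gr^W$, so the intersection of the translates of $E$ is a subvariation with the same two properties. Thus $(\mathcal{V},v,\varphi)=0$.

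A finite-dimensional subspace of $\H^{\mathrm{var}}$ is countable. It therefore injects into $\H$ by taking the fibre at a suitable small $\eps$. This proves both statements.
\end{proof}

Let $\Sigma\subset\C[\eps]$ be finite and let $a,b\in\C[\eps]$. The structures $\Pi(\Sigma(\eps);a(\eps),b(\eps))$ form an ind-variation of the above kind. Its connection is given by the classical formula \cite{multiple}
$$d\int_{a_0}^{a_{n+1}}\omega_{a_1}\cdots\omega_{a_n}=\frac{1}{2\pi i}\sum_{k=1}^n\Big(\int_{a_0}^{a_{n+1}}\omega_{a_1}\cdots\widehat{\omega_{a_k}}\cdots\omega_{a_n}\Big)\,d\log\frac{a_{k+1}-a_k}{a_{k-1}-a_k},$$
in which differences that vanish identically are omitted. The pole at $\eps=0$ is simple and has nilpotent residue, so the words form a basis of the canonical extension. The limit $\widehat{\Pi}(\Sigma;a,b)$ is thus the space of words, graded by length. The integral of a word along a path lies in $\C\{\eps\}[\log\eps]$. An element of the limit is rational if and only if the constant terms of all its integrals are rational.

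For a word $w$ in $\C[\eps]$ we put $\hW(w)=\mathrm{sp}\,\W(w)$. Lemma \ref{lemfibres}, formula (\ref{eqgoncharov}) and Theorem \ref{thmreduction}(2) give the following.

\begin{prop}\label{prophat}
We have $\Delta\hW=\hW\diamond\hW$. On words whose letters are non-zero polynomials, $\hW$ is alternal and is invariant under multiplication of all the letters by $\eps$. \qed
\end{prop}

\subsection{The factorization of the limit}

A bar denotes evaluation at $\eps=0$, and we put $\bW(w)=\W(\bar w)$. A polynomial $x$ is \emph{small} if $\bar x=0$, and a word is small if all its letters are. For a small word $p$, possibly empty, let
$$G(p)=\hW(p,1),\qquad G'(p)=\hW(1,p).$$
We extend $G$ and $G'$ by zero to the other words.

\begin{prop}\label{propfactor}
We have $\hW=G\,\bW\,G'$.
\end{prop}

\begin{proof}
See Appendix \ref{appC}.
\end{proof}

For a small word, the middle factor is non-zero only on single letters. So in that case
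\begin{equation}\label{eqsmall}
\hW(x_0,\ldots,x_k)=\sum_{i=0}^kG(x_0,\ldots,x_{i-1})\,G'(x_{i+1},\ldots,x_k).
\end{equation}

Let $\Lambda_0$ be the semigroup of non-zero small polynomials with non-negative integer coefficients. Two words in $\Lambda_0$ have the same \emph{shape} if corresponding letters have the same lowest non-zero coefficient, and if the valuations of the letters are in the same relative order, ties included.

\begin{prop}\label{propconstants}
The following statements hold for words in $\Lambda_0$.
\begin{enumerate}
\item For all $m\geq1$, we have $G(\{\eps^m\}^k)=g_k$, as defined in \emph{(\ref{eqg})}.
\item We have $G'=G^{-1}$.
\item The element $G(p)$ depends only on the shape of $p$. It lies in the subalgebra of $\H$ generated by the iterated integrals with rational arguments.
\item Both $G$ and $G'$ vanish on words with the shape of $(\eps,\eps^2,\ldots,\eps^k)$, for $k\geq1$.
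\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\eta=\eps^m$. Shuffling $(\eta)$ with $(\{\eta\}^{k-1},1)$ gives
$$k\,G(\{\eta\}^k)+\hW(\{\eta\}^{k-1},1,\eta)=0.$$
We expand the second term by Proposition \ref{propfactor}. We have $G'(\eta)=\mathrm{sp}(m\log\eps)=0$ and $\W(1,0)=0$. For $r\geq2$, the shuffle product of iterated integrals gives
\begin{equation}\label{eqzeta}
\W(\{0\}^{r-1},1,0)=\I(0;\{0\}^{r-1},1;1)=(-1)^r\zeta^\H(r).
\end{equation}
Hence $k\,G(\{\eta\}^k)=\sum_{r=2}^k(-1)^{r-1}\zeta^\H(r)\,G(\{\eta\}^{k-r})$. This is the recursion satisfied by the $g_k$.

(2) Let $\beta$ be the function equal to $\sum_{i+j=k}\W(\{0\}^i,1,\{0\}^j)$ on every small word of length $k$. Shuffling $(1)$ with a small word and applying Proposition \ref{propfactor} gives $G\beta G'=\one$. Now restrict to the words in the single letter $\eps$, on which the product of functions is commutative. Alternality gives $\hW(\{\eps\}^{k+1})=0$ for $k\geq1$. By (\ref{eqsmall}), we get $GG'=\one$ on these words, and hence $\beta=\one$ on them. Since $\beta$ depends only on the length, $\beta=\one$ everywhere.

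(3) We argue by induction on the length $k$. Call a function of a word \emph{good} if it has the two stated properties. By induction and (2), $G$ and $G'$ are good in lengths less than $k$, and $G+G'$ is good in length $k$.

Consider the words $w=(x_0,\ldots,x_k)$ in $\Lambda_0$ whose least valuation $m$ is attained at least twice. We have $\hW(w)=\hW(\eps^{-m}w)$, and $\eps^{-m}w$ has at most $k-1$ small letters. By Proposition \ref{propfactor}, $\hW(w)$ is good on these words. Comparing with (\ref{eqsmall}), we find that
$$G(x_0,\ldots,x_{k-1})-G(x_1,\ldots,x_k)$$
is good on them too. Now let $p$ have length $k$ and least valuation $m$. Put $\eps^m$ in front of $p$ and delete the last letter. This changes $G$ by a good function of $p$. After $k$ such steps we reach $\{\eps^m\}^k$, and (1) applies.

(4) Let $h_k$ and $h'_k$ be the values of $G$ and $G'$ on this shape. For $k\geq1$, formula (\ref{eqsmall}) and part (2) give
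$$h'_k=\hW(1,\eps,\ldots,\eps^k)=\hW(\eps,\eps^2,\ldots,\eps^{k+1})=\sum_{i+j=k}h_ih'_j=0.$$
The last equality then gives $h_k=0$ as well.
\end{proof}

\section{Regularized dissection polylogarithms and their coproduct}\label{secmain}

\subsection{The computation of the coproduct}

We write $\hW(T;z_j)$ for the value of $\hW$ on the oriented tree $T$ in which the vertex $j$ has weight $z_j\in\C[\eps]$.

\begin{defi}
For a decorated diagram $D$ with dual tree $T$ and weights $x_j$, let
$$\Iord(D)=\hW(T;x_j+\eps^{j+1}),\qquad\Isym(D)=\hW(T;x_j+\eps).$$
We extend both maps to morphisms of graded algebras $\D(\C)\to\H$.
\end{defi}

\begin{thm}\label{thmmain}
The maps $\Iord$ and $\Isym$ are regularizations. On every corolla, $\Iord$ is Goncharov's iterated integral. The map $\Isym$ satisfies \emph{(R1)--(R4)}, vanishes on $D_0$, and is given by \emph{(\ref{eqclosed})}.
\end{thm}

\begin{proof}
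Let $\eta_j$ stand for $\eps^{j+1}$ in the case of $\Iord$, and for $\eps$ in the case of $\Isym$. The semigroup $\C+\Lambda_0$ does not contain $0$. So Propositions \ref{prophat} and \ref{proptree} give
\begin{equation}\label{eqperturbed}
\Delta\hW(T;x_j+\eta_j)=\sum_C\ \prod_\alpha\hW(T_\alpha;x_j+\eta_j)\otimes\hW(T_C;x_\alpha+\eta_\alpha).
\end{equation}
We compare this with (\ref{eqcoproduct}) by means of Lemma \ref{lemdual}. Recall that each reversal of an edge produces a sign.

\emph{The coproduct of $\Iord$.} By Propositions \ref{propfactor} and \ref{propconstants}, the value of $\hW$ on a word in $\C+\Lambda_0$ depends only on the constant terms of the letters and on the shape of the subword of small letters. In $T_\alpha$, the perturbations have lowest coefficient $1$, and their valuations increase with the order of the vertices. Thus $\hW(T_\alpha;x_j+\eta_j)=\Iord(q_C^\alpha(D))$. In $T_C$, the perturbation $\eta_\alpha=\sum_{j\in\alpha}\eps^{j+1}$ has lowest term $\eps^{1+\min\alpha}$, and the sides of $r_C(D)$ are ordered according to $\min\alpha$. Thus the right-hand factor in (\ref{eqperturbed}) is $(-1)^{k_C(D)}\Iord(r_C(D))$.

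\emph{The coproduct of $\Isym$.} The left-hand factor in (\ref{eqperturbed}) is $\Isym(q_C(D))$. We claim that it vanishes if some block has $|\alpha|\geq2$ and $x_\alpha=0$. If all the weights in $\alpha$ are zero, this holds because $\hW(\eps,\ldots,\eps)=0$. Otherwise, apply Proposition \ref{propfactor} to a linear extension of $T_\alpha$. The middle factor must contain all the letters that are not small. It is then the value of $\W$ on a word of sum zero with at least two letters, so it vanishes.

In the remaining terms, $x_\alpha=0$ implies $\eta_\alpha=\eps$. By Proposition \ref{propfactor}, the perturbations of the non-zero weights have no effect. So the right-hand factor is $(-1)^{k_C(D)}\Isym(r_C(D))$.

\emph{Convergent diagrams.} Orient all the edges of $T$ towards a leaf. This multiplies $I^\H(T)$ and $\hW(T;x_j+\eta_j)$ by the same sign. In every linear extension, the first and last letters are now not small. Proposition \ref{propfactor} gives $\hW(T;x_j+\eta_j)=\W(T)$, which is $I^\H(T)$ by Theorem \ref{thmreduction}(1).

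\emph{The remaining claims.} For a corolla, $\Iord(D)=\hW(x_0+\eps,\ldots,x_n+\eps^{n+1})$. This equals $\W(x_0,\ldots,x_n)$ by Propositions \ref{propfactor} and \ref{propconstants}(4). The function $(x_0,\ldots,x_n)\mapsto\hW(x_0+\eps,\ldots,x_n+\eps)$ is alternal, so $\Isym$ satisfies (R1)--(R4) by Proposition \ref{proprelations}. The inverse of the series (\ref{eqg}) is obtained by changing $t$ to $-t$. Hence $G'(\{\eps\}^j)=(-1)^jg_j$, and Proposition \ref{propfactor} gives (\ref{eqclosed}). Finally, $D_0$ has weights $(0,1)$, so $\Isym(D_0)=g_1=0$.
\end{proof}

\subsection{Uniqueness}

\begin{thm}\label{thmunique}
The map $J\mapsto J(D_0)$ is a bijection from the set of regularizations satisfying \emph{(R1)--(R4)} onto $\H_1$. None of these regularizations agrees with Goncharov's iterated integrals on all corollas of degree $3$.
\end{thm}

\begin{proof}
For $c\in\C^\times$, the proof of Theorem \ref{thmmain} shows that $D\mapsto\hW(T;x_j+c\eps)$ is a regularization satisfying (R1)--(R4); this part of the proof only uses the properties of $\hW$ in Propositions \ref{prophat} and \ref{propfactor}. Its value on $D_0$ is $-\log c$. Every element of $\H_1$ has this form, which proves surjectivity.

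Now take two such regularizations with the same value on $D_0$, and let $\Phi$ and $\Phi'$ be the alternal functions given by Proposition \ref{proprelations}. Both agree with $\W$ on convergent words. The coproduct formula for corollas shows that $\Delta\Phi=\Phi\diamond\Phi$, and likewise for $\Phi'$. Let $\delta=\Phi-\Phi'$, so that $\delta(0,1)=0$. Let $m\geq1$, and assume by induction that $\delta$ vanishes on words with at most $m$ letters.

Let $w=(x_0,\ldots,x_m)$ and $s=\|w\|$. Choose $u,u'\in\C$ algebraically independent over $K=\Q(x_0,\ldots,x_m)$. The word $(u,w,u')$ is convergent. So is the word of sums attached to any of its factorizations into three blocks. We compare the components of bidegree $(m,2)$ of the two coproduct formulas. The terms in which every block has at most $m$ letters cancel, which leaves
\begin{multline}\label{eqthree}
\delta(u,x_0,\ldots,x_{m-1})\otimes\W(u+s-x_m,x_m,u')+\delta(w)\otimes\W(u,s,u')\\
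+\delta(x_1,\ldots,x_m,u')\otimes\W(u,x_0,u'+s-x_0)=0.
\end{multline}
Extend the $u$-adic and $u'$-adic valuations of $K(u,u')$ to linear forms $\nu$ and $\nu'$ on $\H_1$. We have
$$\Delta_{1,1}\W(x,y,z)=\W(x,y)\otimes\W(x+y,z)+\W(y,z)\otimes\W(x,y+z).$$
For $a,b,c\in K$, the linear form $(\nu\otimes\nu')\circ\Delta_{1,1}$ therefore sends $\W(u+a,b,u'+c)$ to $-1$ if $a=c=0$, and to $0$ otherwise. Applying it to the right-hand factors of (\ref{eqthree}) gives
\begin{equation}\label{eqrecursion}
\delta(w)=-[x_m=s]\,\delta(u,x_0,\ldots,x_{m-1})-[x_0=s]\,\delta(x_1,\ldots,x_m,u'),
\end{equation}
where a bracket is $1$ if the condition holds and $0$ otherwise.

Orienting the path $w$ towards one of its vertices expresses $\delta(w)$ through rearrangements of $w$ that end with the chosen letter (Proposition \ref{proptree}). We may thus put any letter last. There are three cases.

\emph{Case 1: $s\neq0$ and at least two letters are non-zero.} Some non-zero letter differs from $s$, and we may assume that it is $x_m$. If $x_0\neq0$, then $w$ is convergent. If $x_0=0$, both brackets in (\ref{eqrecursion}) vanish. In either case $\delta(w)=0$.

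\emph{Case 2: exactly one letter is non-zero.} We may assume that $w=(\{0\}^m,s)$. If $m\geq2$, then (\ref{eqrecursion}) gives $\delta(\{0\}^{m-1},s,0)=0$. By alternality this value is $-m\,\delta(w)$. If $m=1$, then (\ref{eqrecursion}) gives $\delta(0,s)=-\delta(u,0)=\delta(0,1)=0$.

\emph{Case 3: $s=0$.} The two words on the right-hand side of (\ref{eqrecursion}) have non-zero sums, so the previous cases apply.

This proves injectivity. Finally, every alternal function satisfies $3\Phi(0,0,0,1)+\Phi(0,0,1,0)=0$, whereas (\ref{eqzeta}) gives
$$3\W(0,0,0,1)+\W(0,0,1,0)=-\zeta^\H(3)\neq0.$$
This proves the last statement.
\end{proof}

\subsection{Mixed Tate motives over number fields}

Let $F$ be a number field, and let $\H(F)$ be the Hopf algebra of framed mixed Tate motives over $F$. By \cite[Proposition 2.14]{dg}, the functor that sends such a motive to the system formed by its de Rham realization and all its Betti realizations is fully faithful. We use two consequences.
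\begin{itemize}
\item[(a)] A map between weight-graded quotients that underlies a morphism of Hodge structures for every embedding $F\to\C$ comes from a morphism of motives.
\item[(b)] A primitive element of $\H(F)$ all of whose Hodge realizations vanish is zero. In particular $\H(\Q)\to\H$ is injective.
\end{itemize}
Let $\D(F)$ be the Hopf algebra of diagrams decorated in $F$. If such a diagram is convergent, the pair $(U,B)$ of \S\ref{parframed} is defined over $F$. It is stratified by complements of hyperplane arrangements, so it defines a framed mixed Tate motive over $F$.

\begin{thm}\label{thmmotivic}
There are morphisms of graded Hopf algebras $\Iord_F,\Isym_F:\D(F)\to\H(F)$ that realize to $\Iord$ and $\Isym$ under every embedding of $F$. Both send a convergent diagram to its framed motive. The first sends corollas to Goncharov's motivic iterated integrals. The second satisfies \emph{(R1)--(R4)} and the motivic version of \emph{(\ref{eqclosed})}.
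\end{thm}

\begin{proof}
In this proof $\W$ and $\bW$ are formed with motivic iterated integrals. By Proposition \ref{propconstants}(3) and (b), we may view $G$ as a function with values in $\H(\Q)$. On the words in $F+\Lambda_0$, define $\Phi=G\,\bW\,G^{-1}$, with values in $\H(F)$. We have the two identities
$$\Delta G=(\Phi\diamond G)(G\otimes1),\qquad\Phi\diamond\bW=(G\otimes1)(\bW\diamond\bW)(G\otimes1)^{-1}.$$
On a small word $p$, the first is an identity in $\H(\Q)\otimes\H(\Q)$. It holds because its realization is the coproduct formula for $\hW(p,1)$. On the other words both sides vanish, since $\Phi(w)=0$ when $\|w\|$ is small and $w$ is not. For the second identity, expand each factor $\Phi(w_i)$ in $\Phi\diamond\bW$. Moving small letters from one block to the next does not change the right-hand tensor factor, so the adjacent factors $G^{-1}$ and $G$ cancel. Together with (\ref{eqgoncharov}), the two identities give
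$$\Phi\diamond\Phi=(\Phi\diamond G)(\Phi\diamond\bW)(\Phi\diamond G)^{-1}=(\Delta G)(\Delta\bW)(\Delta G)^{-1}=\Delta\Phi.$$

We show by induction on the number of vertices that $\Phi$ vanishes on every disconnected forest $T$. In (\ref{eqforest}), consider the partitions other than the coarsest and the finest. By induction, only those with connected blocks contribute. For each of these, the right-hand factors add up to the value of $\Phi$ on a smaller disconnected forest, which is zero. So $\Phi(T)$ is primitive. Its Hodge realizations vanish by Propositions \ref{prophat} and \ref{propfactor}, and (b) gives $\Phi(T)=0$. In particular $\Phi$ is alternal.

In Appendix \ref{appB}, the varieties are defined over $F$, and the map induced by $\Theta$ on weight-graded quotients does not depend on the embedding. By (a), Proposition \ref{propwords} holds in $\H(F)$, and hence so does Theorem \ref{thmreduction}(1). The proof of Theorem \ref{thmmain} now applies with $\Phi$ in place of $\hW$.
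\end{proof}

\subsection{Examples}

\begin{ex}
The diagram with chords $1\to0$, $2\to1$ and $3\to1$ has dual tree $0\to3\leftarrow2\leftarrow1$, with weights
$$x_0=b_0+a_1,\quad x_1=b_1+a_2,\quad x_2=b_2+a_3-a_2,\quad x_3=b_3-a_1-a_3.$$
If $x_0x_1x_3\neq0$, both regularizations take the value
$$\W(x_0,x_1,x_2,x_3)+\W(x_1,x_0,x_2,x_3)+\W(x_1,x_2,x_0,x_3).$$
\end{ex}

\begin{ex}
Take the chords $1\to2\to\cdots\to n\to0$, with $b_0=-b$ and the other $b_j$ equal to $0$. Let $\J(b;a_1,\ldots,a_n)$ be the value of $\Isym$. The dual tree is a star oriented away from its centre. The centre has weight $a_1+\cdots+a_n-b$, and the leaves have weights $-a_i$. For all values of the arguments,
$$\Delta\J(b;a_1,\ldots,a_n)=\sum_{C\subset\{1,\ldots,n\}}\J\big(b-a_C;(a_i)_{i\notin C}\big)\otimes\J\big(b;(a_i)_{i\in C}\big).$$
In \cite[\S5.5]{dupont} this requires that $a_i\neq0$ for all $i$ and that $a_C\neq b$ for all $C$. When all the $a_i$ vanish, (\ref{eqclosed}) gives $\J(-1;\{0\}^n)=(-1)^nn!\,g_n$. For instance $\J(-1;0,0,0)=-2\zeta^\H(3)$.
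\end{ex}

\appendix

\section{Proof of Proposition \ref{proprelations}}\label{appA}

Fix a weighted set $V$ and a vertex $r\in V$. For an oriented tree $T$ on $V$, let $T^r$ be the same tree oriented towards $r$. By Lemma \ref{lemf},
\begin{equation}\label{eqbasis}
f_T=\pm\sum_{\sigma\in\Lin(T^r)}f_\sigma
\end{equation}
is the expansion of $f_T$ in the basis given by the orderings that end at $r$. The sign is the parity of the number of reversed edges.

If $\Phi$ is alternal, then $\Phi(T)$ has the same expansion in terms of the $\Phi(x_\sigma)$, by Proposition \ref{proptree}. So $\Phi(T)$ is a linear function of $f_T$, and the relations hold.

Conversely, let $J$ satisfy (R1)--(R4). The boundaries of the faces span the cycles of a diagram. So two decorations with the same weights differ by a coboundary, that is, by moves (R1).

An undecorated diagram is the same thing as a plane tree with one marked vertex (the face $0$) and one marked corner at each vertex (the position of the side). A move (R2) changes the marked vertex. The forest in (R3) has one face with two sides, and one contracts either of them. So this move changes the marked corner at one vertex, in an arbitrary way. It follows that $J$ induces a function $J(T)$ of weighted oriented plane trees, which changes sign when an edge is reversed. Let $\Phi$ be its restriction to oriented paths.

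Let $T$ be oriented towards $r$. If it is not an oriented path, then some vertex $p$ has two consecutive incoming edges $b\to p\leftarrow c$. Move the marked corner of $p$ away from the corner between them. The two dual chords then share a vertex, and we complete them to a triangle of total decoration $0$. Relation (R4) becomes $J(T)=J(T')+J(T'')$, where the two edges are replaced by $b\to c\to p$ in $T'$ and by $c\to b\to p$ in $T''$. Here the signs are as stated because $\Lin(T)=\Lin(T')\sqcup\Lin(T'')$. The sum of the distances to $r$ increases at each step, so the process stops, and it gives $J(T)=\sum_{\sigma\in\Lin(T)}\Phi(x_\sigma)$.

In view of (\ref{eqbasis}), there is thus a linear map $\lambda$ such that $J(T)=\lambda(f_T)$ for every oriented plane tree on $V$. In particular $\Phi(x_\sigma)=\lambda(f_\sigma)$ for every $\sigma$. Parts (1) and (2) of Lemma \ref{lemf} now show that $J(T)=\Phi(T)$ and that $\Phi$ is alternal. \qed

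\section{Proof of Proposition \ref{propwords}}\label{appB}

Write $\W(w)=\I(a_0;a_1,\ldots,a_n;a_{n+1})$. Choose the affine coordinate on the line in which $a_0=0$ and $a_{n+1}=1$, carrying along the tangential base points. Then $a_1\neq0$ and $a_n\neq1$. Put $\Sigma=\{a_0,\ldots,a_{n+1}\}$ and $X=\C\setminus\Sigma$. In the coordinates $t_i=(y_0+\cdots+y_{i-1})/x_V$, we have $\omega_T=\bigwedge_i\omega_{a_i}(t_i)$, and the simplex is $0\leq t_1\leq\cdots\leq t_n\leq1$.

\medskip\noindent\emph{A smaller model.}
Let $Y_n$ be the variety with coordinates $t_1,\ldots,t_n\in X\cup\{0,1\}$ and $s_i,s'_i\in\C$ for $1\leq i<n$, subject to
$$t_i=s_it_{i+1},\qquad1-t_{i+1}=s'_i(1-t_i).$$
Let $Y_0$ be a point. At a point of $Y_n$, the first $k$ of the $t_i$ are $0$, the last $l$ are $1$, and the others lie in $X$, for some $k,l\geq0$. Local coordinates there are the $s_i$ with $i<k$, the $t_i$ with $k\leq i\leq n-l+1$, and the $s'_i$ with $i>n-l$. So $Y_n$ is smooth, and the preimage $N$ of $M$ is a normal crossing divisor. Its components are
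\begin{itemize}
\item $\{s_i=s'_i=1\}\cong Y_{n-1}$, for $1\leq i<n$;
\item $\{s_k=0\}\cong\C^{k-1}\times Y_{n-k}$, for $1\leq k\leq n$, where $s_n$ means $t_n$;
\item the mirror images of the latter under $t_i\mapsto1-t_{n+1-i}$.
\end{itemize}
Every closed stratum is therefore of the form $\C^r\times Y_m$.

Let $U$ be as in \S\ref{parframed}, with all the hyperplanes $\{t_i=c\}$, $c\in\Sigma$, removed except those lying in $M$. Along each component of $B$, the function $t_i$ vanishes to at least the same order as $t_{i+1}$. So $s_i$ is regular on $U$, and similarly so is $s'_i$. We get a morphism $(U,B)\to(Y_n,N)$ over $(A,M)$.

The strata of $(Y_n,N)$ of dimension at most $1$ form a connected graph, so $\gr_0^WH^n(Y_n,N)$ has dimension at most $1$. By Lemma \ref{lemframed}, it is identified with $H^n(A,M)$. We shall see that $\omega_T$ is regular on $Y_n$. Thus $I^\H(T)=(H^n(Y_n,N),[\omega_T],\varphi)$.

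\medskip\noindent\emph{The cohomology of $Y_n$.}
The monomials $\omega_{c_1}(t_{i_1})\wedge\cdots\wedge\omega_{c_q}(t_{i_q})$, with $i_1<\cdots<i_q$ and $c_j\in\Sigma$, form a basis of $H^\bullet(X^n)$. Let $Y_n^{k,l}\subset Y_n$ be the open set where at most $k$ of the $t_i$ are $0$ and at most $l$ are $1$. Consider the chain
$$X^n=Y_n^{0,0}\subset Y_n^{1,0}\subset\cdots\subset Y_n^{n,0}\subset Y_n^{n,1}\subset\cdots\subset Y_n^{n,n}=Y_n.$$
For a term $Y_n^{k,l}$ of this chain, discard the monomials with $c_1=0$ and $i_1\leq k$, and those with $c_q=1$ and $i_q>n-l$. We claim that the remaining monomials are regular on $Y_n^{k,l}$ and form a basis of its cohomology.

The step to $Y_n^{k,0}$ adds the smooth divisor $\C^{k-1}\times X^{n-k}$, with local equation $t_k$. The residue maps the newly discarded monomials bijectively to a basis of the cohomology of this divisor. The remaining ones have no pole along it, since either $i_1>k$, or their first factor is $t_k$ times a logarithmic form. The Gysin sequence gives the claim at this step. The step to $Y_n^{n,l}$ adds the divisor $\C^{l-1}\times Y_{n-l}^{n-l,0}$, and the same argument applies to the last factor of the monomials.

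\medskip\noindent\emph{The comparison.}
We have shown that for every closed stratum $Z$, the group $H^q(Z)$ is a sum of copies of $\Q(-q)$ and vanishes for $q>\dim Z$. Consider the spectral sequence
$$E_1^{p,q}=\bigoplus_{\operatorname{codim}Z=p}H^q(Z)\Longrightarrow H^{p+q}(Y_n,N).$$
It shows that $H^n(Y_n,N)$ is of Hodge--Tate type, and that its quotient $\gr^W_{2k}$ is spanned by classes $[Z,c]$ of the following kind. The stratum $Z$ is a copy of $Y_k$, and it carries the form $\omega_{c_1}\wedge\cdots\wedge\omega_{c_k}$, with $c_1\neq0$ and $c_k\neq1$. This is a logarithmic form of top degree on $Z$. So it defines a class in $H^k(Z,\partial Z)_\C$, where $\partial Z$ is the union of the smaller strata. Its image $[Z,c]$ in $H^n(Y_n,N)_\C$ lies in $F^k\cap W_{2k}$. Hence the classes $[Z,c]$ span $F^k\cap W_{2k}$.

Let $K_n$ be the closure of the open simplex in the variety $Y_n$ attached to the set $\{0,1\}$. It is a compact manifold with corners, whose face in a stratum $\C^r\times Y_m$ is $[0,1]^r\times K_m$. Let $\gamma$ be a smooth path in $X$ between the two tangential base points. The functions $\gamma(\tau)/\tau$ and $(1-\gamma(\tau))/(1-\tau)$ are smooth and nowhere zero on $[0,1]$. So $(\tau_i)\mapsto(\gamma(\tau_i))$ extends to a smooth map $\gamma_n:K_n\to Y_n$ that respects the strata. Passing to the face in $Z$, we get
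$$\langle[Z,c],\gamma_n\rangle=\pm\int_\gamma\omega_{c_1}\cdots\omega_{c_k},$$
with a sign that depends only on $Z$.

There is therefore a unique linear map $\Theta:H^n(Y_n,N)_\C\to\Pi(\Sigma;0,1)_\C$ such that $\int_\gamma\Theta(\xi)=\langle\xi,\gamma_n\rangle$ for all $\gamma$. This formula shows that $\Theta$ is rational. It also respects the gradings, so it is a morphism of Hodge structures. It sends $[\omega_T]$ to $\omega_{a_1}\cdots\omega_{a_n}$. It sends the class dual to $\varphi$ to the empty word, since $\gamma_n$ is homotopic to the straight simplex in $(A,M)$. Thus $I^\H(T)=\W(w)$. \qed

\section{Proof of Proposition \ref{propfactor}}\label{appC}

Let $\Sigma\subset\C[\eps]$ be finite, and take non-commuting variables $X_s$ for $s\in\Sigma$. Put
$$Z(a,b)=\sum\mathrm{sp}\,\I(a;s_1,\ldots,s_k;b)\,X_{s_1}\cdots X_{s_k},\qquad
\bar Z(a,b)=\sum\I(\bar a;\bar s_1,\ldots,\bar s_k;\bar b)\,X_{s_1}\cdots X_{s_k}.$$
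Let $Z^a$ be obtained from $Z$ by setting $X_s=0$ whenever $\bar s\neq\bar a$. We first prove that, for $a\in\Sigma$ and $c\in\C[\eps]$ with $\bar c\notin\bar\Sigma$,
\begin{equation}\label{eqZ}
Z(a,c)=Z^a(a,a+1)\,\bar Z(a,c).
\end{equation}

By translation we may assume that $a=0$. Let $\Sigma_0$ be the set of small elements of $\Sigma$. It is enough to show that the map
$$\widehat\Pi(\Sigma;0,c)\longrightarrow\widehat\Pi(\Sigma_0;0,1)\otimes\Pi(\bar\Sigma;0,\bar c),\qquad w\longmapsto\sum_{w=pq,\ p\text{ small}}p\otimes\bar q,$$
is a morphism of Hodge structures. It respects the gradings, so we must show that it is rational.

We use a subscript for the generating series of numerical integrals along a path, at a given $\eps>0$. Put $\rho=\sqrt\eps$, and write $\approx$ for equality of each coefficient up to $O(\rho|\log\eps|^N)$ for some $N$. Let $\gamma_0$ be a path from $0$ to $1$ in $\C\setminus\Sigma_0$, and let $\gamma$ be a path from $0$ to $\bar c$ in $\C\setminus\bar\Sigma$. Rationality will follow, by taking constant terms, once we find a path $\gamma_1$ from $0$ to $c$ in $\C\setminus\Sigma$ such that
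\begin{equation}\label{eqapprox}
Z_{\gamma_1}\approx Z^0_{\gamma_0}\,\bar Z_\gamma.
\end{equation}
Up to homotopy, write $\gamma_0=\gamma'\cdot[\rho,1]$ with $\gamma'$ in the disc $|t|\leq\rho$, and $\gamma=[0,\rho]\cdot\gamma''$ with $\gamma''$ outside the open disc. Put $\gamma_1=\gamma'\cdot\gamma''\cdot[\bar c,c]$.

For a large enough $m$, we may take for $\gamma'$ a broken line with a bounded number of segments, which begins with $[0,\eps^m]$ and then stays at distance at least $\eps^m$ from $\Sigma$. On the first segment, both $Z$ and $Z^0$ are $\approx\exp(mX_0\log\eps/2\pi i)$. On the other segments, $\int|\omega_s|$ is $O(|\log\eps|)$ for $s\in\Sigma_0$ and $O(\rho)$ for $s\notin\Sigma_0$. Hence $Z_{\gamma'}\approx Z^0_{\gamma'}$.

Along $\gamma''$ we have $\int|\omega_s|=O(|\log\eps|)$ and $\int|\omega_s-\omega_{\bar s}|=O(\eps/\rho)=O(\rho)$ for all $s$. The same bounds hold along $[\rho,1]$ for $s\in\Sigma_0$. With $R=\frac{1}{2\pi i}\sum_{s\in\Sigma_0}X_s$, we get
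$$Z_{\gamma''\cdot[\bar c,c]}\approx\bar Z_{\gamma''}\approx\rho^{-R}\bar Z_\gamma,\qquad Z^0_{[\rho,1]}\approx\rho^{-R}.$$
Multiplying these estimates gives (\ref{eqapprox}), and hence (\ref{eqZ}).

For $a,b\in\Sigma$, formula (\ref{eqZ}) and path composition give
$$Z(a,b)=Z(a,c)\,Z(b,c)^{-1}=Z^a(a,a+1)\,\bar Z(a,b)\,Z^b(b+1,b).$$
Let $a_i=x_0+\cdots+x_{i-1}$, $a=a_0$ and $b=a_{n+1}$, and take the coefficient of $X_{a_1}\cdots X_{a_n}$. The coefficient of $X_{a_1}\cdots X_{a_i}$ in the first factor depends only on $(x_0,\ldots,x_{i-1})$, and it vanishes unless this word is small. By translation invariance, the same is true of the coefficient of $X_{a_j}\cdots X_{a_n}$ in the last factor and the word $(x_j,\ldots,x_n)$. So $\hW=G_0\,\bW\,G'_0$, for functions $G_0$ and $G'_0$ that are supported on small words and equal $1$ on the empty word. Finally, $\W(\{0\}^k,1)=\W(1,\{0\}^k)=0$ for $k\geq1$. Evaluating on $(p,1)$ and on $(1,p)$ therefore gives $G_0=G$ and $G'_0=G'$. \qed

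\end{document}
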